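# Complete semiorthogonal decompositions from shifted $q=0$ actions, and a Quot formula for Dynkin quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu showed that a categorical action of the shifted $q=0$ affine algebra of $\mathfrak{sl}_n$ gives a semiorthogonal sequence in each weight category, with an unidentified complement. We prove that this complement is always zero. We then allow integer weights and arbitrary acyclic quivers without multiple arrows, and decompose every action with dominant highest weights into highest weight categories. For the geometric actions attached to Dynkin quivers we remove the dominance hypothesis. The result is a higher-rank Quot formula whose multiplicities are coefficients of cluster monomials. It implies that every quiver Grassmannian of a rigid representation of a Dynkin quiver has a full exceptional collection.

## 1. Introduction

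### Known results

A partial categorical action of $\dot{\mathcal U}_{0,N}(L\mathfrak{sl}_n)$ [H1, Def. 3.2] has weight categories $\mathcal K(\underline k)$, where $\underline k\in\mathbb N^n$ and $\sum k_i=N$. Put $\eta=(0,\dots,0,N)$. Hsu's main theorem [H1, Thm. 4.1 and its corollaries] says that the functors
$$\mathsf F_{1,\lambda(1)}\cdots \mathsf F_{n-1,\lambda(n-1)}:\mathcal K(\eta)\to\mathcal K(\underline k)\tag{1}$$
are fully faithful and semiorthogonal. Here $\lambda(i)$ is a partition with at most $k_1+\dots+k_i$ rows and $k_{i+1}$ columns. For flag varieties these functors give Kapranov's collection [Ka]. The orthogonal complement $\mathcal A(\underline k)$ is left undetermined, and [H1, H2] ask for its representation-theoretic meaning.

For $n=2$ the geometric picture is now well understood. Let $\mathcal E$ be a perfect complex on $X$ of Tor-amplitude $[0,1]$ and rank $N\ge0$, and let $\mathrm{Gr}(\mathcal E;d)$ be its derived Grassmannian of rank $d$ quotients. The *Quot formula* is
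$$D(\mathrm{Gr}(\mathcal E;d))=\Big\langle \tbinom Ni\text{ copies of }D(\mathrm{Gr}(\mathcal E^\vee[1];d-i))\Big\rangle_{0\le i\le N}.\tag{2}$$
Toda [T] proved it for smooth quasi-projective $X$. Jiang [J] proved it for every prestack over $\mathbb Q$, with the same embedding functors for $D=\mathrm{Perf}$ and $D=D^b_{\rm coh}$. Jiang–Li–Zhao [JLZ] interpreted it as a Fock decomposition. Jiang–Zong [JZ] proved categorical Clifford relations for derived Grassmannians and deduced the decomposition over arbitrary bases. All of these results concern a single simple root.

### New results

**Theorem A.** *In every partial categorical action in the sense of [H1], for every $n$, we have $\mathcal A(\underline k)=0$. Thus the functors (1) decompose $\mathcal K(\underline k)$ into $N!/(k_1!\cdots k_n!)$ copies of $\mathcal K(\eta)$. For $n=2$, Hsu's second complement $\mathcal B(k,N-k)$, defined using the functors $\mathsf E$, also vanishes.*

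No axiom is added. In particular, no relation between two $\mathsf F$'s is assumed.

Nonzero complements therefore require weights outside $\mathbb N^n$. Such weights occur in the example of [H1, §5]: if $\mathscr G$ has rank $N$ and is not locally free, then $\mathrm{Gr}(\mathscr G,N+1)\ne\emptyset$.

To include them, let $Q$ be a quiver on $\{1,\dots,r\}$ with $\epsilon_{ij}\in\{0,1\}$ arrows $i\to j$, where $\epsilon_{ij}=0$ for $i\ge j$. Fix $g\in\mathbb Z^r$ and put
$$\nu_i(v)=g_i+\sum_j(\epsilon_{ij}-\epsilon_{ji})v_j .$$
Hsu's case is $Q=(1\to\dots\to n-1)$, with $v_i=k_1+\dots+k_i$ and $\nu_i=k_i+k_{i+1}$. In §3 we define a *$Q$-action* on categories $K(v)$, $v\in\mathbb N^r$, by adjoint functors $f_{i,a}\dashv e_{i,a}$. Its *highest weight categories* are
$$H(u)=\{X\in K(u): e_{i,a}X=0\text{ for all }i\text{ and }0\le a<\nu_i(u)\}.$$

**Theorem B.** *Suppose that all highest weights are dominant, that is, $H(u)\neq0$ implies $\nu_i(u)\ge0$ for all $i$. Then*
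$$K(v)=\Big\langle\ \prod_{i}\binom{\nu_i(u)+\sum_j\epsilon_{ij}d_j}{d_i}\text{ copies of }H(u)\ \Big\rangle_{u+d=v,\ \ u,d\in\mathbb N^r}.$$

For $r=1$ this is an abstract form of the Fock decomposition of [JZ]. The new content is the case $r\ge2$. In §6 we construct examples for every $Q$ and show that the formula fails without dominance.

For Dynkin quivers we determine what replaces it geometrically. Work over $\mathbb C$, and let $Q$ be of type ADE with any orientation. Fix vector spaces $C_i,W_i$ of dimensions $c_i,w_i$, and put $g=w-c$. Let $P_c=\bigoplus C_i\otimes P_i$ and $I_w=\bigoplus W_i\otimes I_i$, where $P_i$ and $I_i$ are the indecomposable projectives and injectives. Put
$$S=\mathrm{Hom}_Q(P_c,I_w),\qquad G=\prod GL(C_i)\times GL(W_i).$$
Let $Y_v^+\to S$ be the variety of factorizations $P_c\to V\subset I_w$ with $\dim V=v$. In §4 we define smooth, possibly empty, quiver moduli spaces $Y_u^\circ\to S$.

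For a derived Artin stack $T$ of finite type with a map to $[S/G]$, write $Y_T=[Y/G]\times_{[S/G]}T$. Thus $Y^+_{v,T}$ is the derived scheme of quotient representations of a family of complexes $P_c\to I_w$. For $h\in\mathbb Z^r$ with positive and negative parts $h_\pm$, let $M_h$ be the kernel of a general map $I_{h_+}\to I_{h_-}$. Write $\mathrm{Gr}_d(M)$ for the variety of subrepresentations of $M$ of dimension $d$.

**Theorem C.** *For $D=\mathrm{Perf}$ or $D^b_{\rm coh}$, and all $c,w,v,T$,*
$$D(Y^+_{v,T})=\Big\langle\ \chi\big(\mathrm{Gr}_{d}(M_{\nu(u)})\big)\text{ copies of }D(Y^\circ_{u,T})\ \Big\rangle_{u+d=v}.$$

For $Q=A_1$ and $g\geq 0$ this is (2), which is an input to the proof. The multiplicities are the coefficients of the $F$-polynomials of cluster monomials [CC].

**Theorem D.** *Let $M$ be a complex representation of a Dynkin quiver with $\mathrm{Ext}^1(M,M)=0$. Then $D^b(\mathrm{Gr}_d(M))$ has a full exceptional collection for every $d$.*

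Such collections were known for injective $M$ [Ka, Cr], and cell decompositions were known for all Dynkin quiver Grassmannians [CEFR]. To my knowledge, Theorems A and D, and Theorems B and C for $r\geq2$, are new.

### Conventions

We write $\langle\mathcal A,\mathcal B\rangle$ when $\mathrm{Hom}(\mathcal B,\mathcal A)=0$. In Theorems B and C the order of the components is the one produced by the proof. All functors are exact, and triangles of functors give exact triangles on objects. The symbol $\simeq$ means isomorphic up to a shift.

We use two standard facts.

* If $f\dashv e$ and there is any natural isomorphism $ef\cong\mathrm{id}$, then $f$ is fully faithful (the dual of [Jo, Lemma A1.1.1]).
* A finite semiorthogonal sequence of fully faithful functors with right adjoints generates the target if no nonzero object is killed by all the adjoints.

## 2. Proof of Theorem A

Fix $N\ge1$. Consider categories $K_k$ for $k\in\mathbb Z$, functors $E_t:K_k\to K_{k-1}$ and $F_s:K_k\to K_{k+1}$, and autoequivalences $\Psi$. Suppose that the following hold on $K_k$.

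* **(a)** $\Psi E_t\cong E_{t+1}\Psi[1]$ and $\Psi F_s\cong F_{s-1}\Psi[-1]$.
* **(b)** The right adjoint of $F_s|_{K_k}$ is $E_{-k-1-s}\Psi^{-1}$.
* **(c)** There is a triangle $E_tF_s\to F_sE_t\to\Psi$ if $s+t=-k$.
* **(d)** $E_tF_s\cong F_sE_t$ if $-k<s+t<N-k$.

For Hsu's actions with $n=2$, take $K_k=\mathcal K(k,N-k)$ and $\Psi=\Psi^-$. Then (a), (c), (d) are his conditions (5), (6b), (6c), and (b) is his (4b) simplified using (a).

He imposes these for indices in finite ranges. We define the remaining $E_t,F_s$ by (a). Conjugation by $\Psi$ replaces $(t,s)$ by $(t+1,s-1)$, and every sum $s+t$ in (c) and (d) occurs in his ranges. So the relations hold for all indices.

**Lemma 1.** *Put $f_a=F_{a-k}$ on $K_k$, and $e_a=E_{-a-1}\Psi^{-1}$. Then $f_a\dashv e_a$, there are triangles*
$$f_ae_a\to\mathrm{id}\to e_af_a,\tag{3}$$
*and*
$$e_af_b\cong f_be_a[1]\qquad(0<b-a<N).\tag{4}$$

*Proof.* The adjunction is (b). By (a), on $K_k$ we have
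$$e_af_b\cong\Psi^{-1}E_{-a}F_{b-k}[1],\qquad f_be_a\cong\Psi^{-1}F_{b-k}E_{-a}.$$
Now apply $\Psi^{-1}$ to (c) and (d), and rotate the triangle. ∎

**The case $n=2$.** Here $K_k=0$ unless $0\le k\le N$. For $J=\{j_1>\dots>j_p\}\subset\{0,\dots,N-1\}$, put $f_J=f_{j_1}\cdots f_{j_p}$. Its right adjoint is $e_J=e_{j_p}\cdots e_{j_1}$. Hsu's functor $\mathsf F_\lambda:K_0\to K_k$ is $f_J$ with $j_a=\lambda_a+k-a$, and every $k$-element set $J$ occurs exactly once.

We first recall why these functors are fully faithful and semiorthogonal. If $b<N$ exceeds every element of $J$, then (4) gives
$$e_Jf_b\simeq f_be_J=0\quad\text{on }K_{|J|-1}.\tag{5}$$
Let $|I|=|J|=k$, and let a prime denote removal of the largest element. If $i_1>j_1$, then $e_Jf_I=0$ on $K_0$ by (5). If $i_1=j_1=j$, then (3) gives a triangle
$$e_{J'}f_je_jf_{I'}\to e_{J'}f_{I'}\to e_Jf_I,$$
whose first term vanishes on $K_0$ by (5). By induction, $e_Jf_J\cong\mathrm{id}$ on $K_0$, and $e_Jf_I=0$ there if $J<I$ lexicographically.

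We now prove generation. Let $X\in K_k$ satisfy $e_JX=0$ for all $J$ with $|J|=k$. We must show that $X=0$.

Apply (3) with $a=N-1$ to $X$. In each of the two resulting words, insert (3) with $a=N-2$ between the two letters. Continue in the middle of each word, down to $a=0$. This exhibits $X$ as an iterated extension of the $2^N$ objects
$$X_J=(x_{N-1}\cdots x_0)(x_0^*\cdots x_{N-1}^*)X,\qquad (x_a,x_a^*)=\begin{cases}(f_a,e_a)&a\in J,\\ (e_a,f_a)&a\notin J.\end{cases}$$

In the right bracket the indices increase, so (4) moves every $e$ to the right of every $f$. In the left bracket they decrease, so (4) moves every $e$ to the left of every $f$. Hence
$$X_J\simeq(\text{a product of }N-|J|\text{ functors }e)\,(\text{a product of }N\text{ functors }f)\ e_JX .$$
This word passes through both $K_{k-|J|}$ and $K_{N+k-|J|}$. If $|J|\ne k$, one of these categories is zero. If $|J|=k$, then $e_JX=0$. So every $X_J$ vanishes, and $X=0$.

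For the second complement, make the substitution
$$F_s\mapsto E_{-s},\quad E_t\mapsto F_{-t},\quad \Psi\mapsto\Psi^+,\quad k\mapsto N-k.$$
Then (a)–(d) follow from Hsu's conditions (5), (4a), (6a), (6c), and the same proof applies.

**General $n$.** Apply the case $n=2$ to the index $1$, with $k_1+k_2$ in place of $N$. (If $k_1+k_2=0$ there is nothing to do.) This decomposes $\mathcal K(\underline k)$ into the images of $\mathcal K(0,k_1+k_2,k_3,\dots,k_n)$ under the functors $\mathsf F_{1,\lambda(1)}$. Repeat with the indices $2,\dots,n-1$. ∎

## 3. Proof of Theorem B

Let $\delta_i$ denote the standard basis of $\mathbb Z^r$.

**Definition.** A *$Q$-action* consists of triangulated categories $K(v)$, zero for $v\notin\mathbb N^r$, and functors $f_{i,a}:K(v)\to K(v+\delta_i)$ for $a\in\mathbb Z$, with right adjoints $e_{i,a}$. For $X\in K(v)$ we require:

* **(R1)** If $\nu_i(v)\ge1$, there is a map $X\to e_{i,a}f_{i,a}X$, natural in $X$, with cone $f_{i,a}e_{i,a}X[1]$.
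* **(R2)** If $0<b-a<\nu_i(v)$, then $e_{i,a}f_{i,b}X\simeq f_{i,b}e_{i,a}X$.
* **(R3)** If $a\le b$ and $e_{i,t}X=0$ for $a\le t<b$, then $e_{i,a}e_{i,b}X=0$.
* **(R4)** If $i\ne j$, then $e_{i,a}f_{j,b}X\simeq f_{j,\,b+\epsilon_{ij}-\epsilon_{ji}}\,e_{i,a}X$.
* **(R5)** If $i<j$ and $e_{i,a}X=e_{i,a+\epsilon_{ij}}X=0$, then $e_{i,a}e_{j,b}X=0$.

These are weak categorical forms of Hsu's relations (U05), (U07), (U09), in the normalization of Lemma 1. The translation is carried out in §6. No ground field is needed.

The first lemma is the rank one Fock decomposition; compare [JZ] and [H3].

**Lemma 2.** *Fix $i$ and a string $v+\mathbb Z\delta_i$ on which $N=\nu_i\ge0$, and omit $i$ from the notation. Put $Z_m(v)=\{X\in K(v):e_aX=0\text{ for }0\le a<m\}$. For $0\le m<N$, the functor $f_m$ is fully faithful on $Z_{m+1}$, and*
$$Z_m(v)=\langle Z_{m+1}(v),\ f_mZ_{m+1}(v-\delta_i)\rangle .$$
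*The second component of an object $X$ is $f_me_mX$. Consequently $K(v)$ decomposes into the fully faithful images $f_{j_1}\cdots f_{j_p}Z_N(v-p\delta_i)$, where $0\le j_1<\dots<j_p<N$.*

*Proof.* By (R2), $f_m$ maps $Z_{m+1}$ into $Z_m$. By (R3), $e_m$ maps $Z_m$ into $Z_{m+1}$. These restrictions are adjoint, and $e_mf_m\cong\mathrm{id}$ on $Z_{m+1}$ by (R1). So $f_m$ is fully faithful with right admissible image. The right orthogonal of this image in $Z_m$ is $Z_m\cap\ker e_m=Z_{m+1}$. ∎

We prove Theorem B by removing one vertex at a time. The main point is that the relations at the remaining vertices survive.

**Step 1: $K(v)=0$ whenever $\nu_1(v)<0$.** Take a minimal counterexample $v$. For all $j$ we have $\nu_1(v-\delta_j)=\nu_1(v)-\epsilon_{1j}<0$, so $K(v-\delta_j)=0$. Hence $H(v)=K(v)\ne0$, contradicting dominance.

Let $K'(v)\subset K(v)$ be the common kernel of the $e_{1,a}$ with $0\le a<\nu_1(v)$. By Lemma 2 its inclusion has a left adjoint $L$. This adjoint kills the image of $f_{1,a}$ for $0\le a<\nu_1(v)$.

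For $j\ge2$, (R5) shows that $e_{j,b}$ maps $K'(v)$ into $K'(v-\delta_j)$. This restriction has left adjoint $f'_{j,b}=Lf_{j,b}$.

**Step 2.** *Let $X\in K'(v)$ and $j,l\ge2$. Assume that $l\ne j$, or that $l=j$ and $0\le b-a<\nu_j(v)$. Then the natural map*
$$L\,e_{l,a}f_{j,b}X\longrightarrow e_{l,a}f'_{j,b}X\tag{6}$$
*is an isomorphism.*

By Step 1 we may assume $m=\nu_1(v)\ge0$. By (R4), $e_{1,t}f_{j,b}X=0$ for $0\le t<m$. If $\epsilon_{1j}=0$, then $f_{j,b}X$ already lies in $K'$ and we are done.

Suppose $\epsilon_{1j}=1$. Then $\nu_1(v+\delta_j)=m+1$, and Lemma 2 gives a triangle
$$f_{1,m}e_{1,m}f_{j,b}X\to f_{j,b}X\to f'_{j,b}X .$$
Apply $Le_{l,a}$ and use (R4) twice. The fibre of (6) is, up to a shift, $LR$, where
$$R=f_{1,\,m-\epsilon_{1l}}\;e_{l,a}f_{j,b+1}\;e_{1,m}X .$$
At the weight of $R$ we have $\nu_1=m+1-\epsilon_{1l}$. So $LR=0$ whenever $m\ge\epsilon_{1l}$.

The remaining case is $m=0$ and $\epsilon_{1l}=1$. On $K(v-\delta_1)$ we can move $e_{l,a}$ to the right of $f_{j,b+1}$. For $l\ne j$ this is (R4). For $l=j$ it is (R2), because
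$$0<b+1-a<\nu_j(v)+1=\nu_j(v-\delta_1).$$
So the word defining $R$ passes through $K(v-\delta_1-\delta_l)$, where $\nu_1=-1$. By Step 1, $R=0$.

**Step 3: induction.** Fix the first coordinate $u_1$. We claim that the categories $K'(u_1,\cdot)$, with the functors $f'_j\dashv e_j$, form an action of the quiver on $\{2,\dots,r\}$, with $g_j$ replaced by $g_j-\epsilon_{1j}u_1$.

Relations (R3) and (R5) involve only the $e$'s, so they are inherited. Relations (R1), (R2), (R4) follow by applying $L$ to the relations in $K$ and using (6). The highest weight categories of this action are the $H(u)$, so dominance persists.

By Lemma 2, $K(v)$ consists of $\binom{\nu_1(v)}{d_1}$ copies of $K'(v-d_1\delta_1)$, for $d_1\ge0$. Apply induction on $r$ to each copy. On the way to $H(u)$, vertex $i$ is removed at the weight $u+\sum_{j\ge i}d_j\delta_j$. At that weight $\nu_i$ equals $\nu_i(u)+\sum_j\epsilon_{ij}d_j$, which gives the stated multiplicity. ∎

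## 4. Wall-crossing for Dynkin quivers

In §§4–5 the quiver $Q$ is Dynkin. Describing a wall-crossing by two Grassmannians follows Nakajima–Yoshioka [NY]; Koseki [Ko] combined their description with (2). The order in which we cross walls is suggested by broken lines [GHKK] and attractor chambers [MP].

Form $Q^\sharp$ by adding a vertex $\infty$, with $c_i$ arrows $\infty\to i$ and $w_i$ arrows $i\to\infty$. A *framed representation* is a representation of $Q^\sharp$ with the space $\mathbb C$ at $\infty$. It is a triple $y=(V,\alpha,\gamma)$, where $V$ is a representation of $Q$, $\alpha_i:C_i\to V_i$ and $\gamma_i:V_i\to W_i$.

The framings correspond to maps $\tilde\alpha:P_c\to V$ and $\tilde\gamma:V\to I_w$. Put $\pi(y)=\tilde\gamma\tilde\alpha\in S$.

We regard representations of $Q$ as representations of $Q^\sharp$ vanishing at $\infty$. The Euler form of $Q^\sharp$ satisfies
$$\langle(v,1),\beta\rangle-\langle\beta,(v,1)\rangle=\nu(v)\cdot\beta\qquad(\beta\in\mathbb Z^r).$$

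For $\theta\in\mathbb R^r$, call $y$ *$\theta$-semistable* if $\theta\cdot\dim U\le0$ for its subrepresentations $U$ vanishing at $\infty$, and $\theta\cdot\dim U\ge0$ for its quotients $U$ vanishing at $\infty$. This is King's condition [Ki] with $\theta_\infty=-\theta\cdot v$.

It suffices to test indecomposable $U$, whose dimension vectors are the positive roots. So inside a chamber of the arrangement of root hyperplanes, semistability equals stability and depends only on the chamber. We get a smooth quasi-projective fine moduli space $Y_v^\theta$. It is empty or has dimension $1-\langle(v,1),(v,1)\rangle$. In the positive chamber, stability means that $\tilde\gamma$ is injective, which gives $Y_v^+$.

**Proposition 3.** *Let $\theta,\theta'$ be adjacent chambers separated by $\beta^\perp$, where $\beta$ is a positive root. Let $\theta_0$ be a general point of their common wall, and let $B$ be the indecomposable of dimension $\beta$. Put $N=\nu(v)\cdot\beta$.*

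1. *If $B$ is not $\theta_0$-semistable, then $Y_v^\theta=Y_v^{\theta'}$.*
2. *If $B$ is $\theta_0$-semistable and $(\theta\cdot\beta)N\ge0$, then*
$$D(Y^\theta_{v,T})=\Big\langle\tbinom{|N|}{j}\text{ copies of }D(Y^{\theta'}_{v-j\beta,T})\Big\rangle_{0\le j\le|N|}.$$

*Proof.* Rename the chambers $\theta_\pm$, so that $\pm\theta_\pm\cdot\beta>0$. Then $y$ is $\theta_+$-stable exactly when it is $\theta_0$-semistable and has no subrepresentation $B$. It is $\theta_-$-stable exactly when it is $\theta_0$-semistable and has no quotient $B$. An unstable $B$ can be neither a subrepresentation nor a quotient of a $\theta_0$-semistable $y$. This proves part 1.

For part 2, let $\mathcal W$ be the abelian category of representations of $Q^\sharp$ that are semistable for $(\theta_0,-\theta_0\cdot v)$. It is closed under kernels, cokernels and extensions. The object $B$ is simple in $\mathcal W$, because $\beta$ is the only positive root orthogonal to $\theta_0$. Also $\mathrm{RHom}(B,B)=\mathbb C$.

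For dimension vectors in $v+\mathbb Z\beta$, the two moduli spaces therefore parametrize the $y\in\mathcal W$ with $\mathrm{Hom}(B,y)=0$, respectively $\mathrm{Hom}(y,B)=0$.

Choose $v_0\in v+\mathbb Z\beta$ with $\langle\beta,(v_0,1)\rangle=0$. Then $\langle(v_0,1),\beta\rangle=N$. Put
$$X=Y^{\theta_+}_{v_0},\qquad X'=Y^{\theta_-}_{v_0-N\beta}.$$
Path algebras are hereditary. So $X$ parametrizes the $z\in\mathcal W$ of the given dimension with $\mathrm{RHom}(B,z)=0$, and $X'$ parametrizes the $z'$ with $\mathrm{RHom}(z',B)=0$. The universal families give complexes
$$\mathcal E=\mathrm{RHom}(z,B)^\vee\ \text{ on }X,\qquad \mathcal E'=\mathrm{RHom}(B,z')^\vee\ \text{ on }X'.$$
They have Tor-amplitude $[0,1]$ and ranks $N$ and $-N$.

*(i) We have $Y^{\theta_+}_{v_0-m\beta}\cong\mathrm{Gr}_X(\mathcal E;m)$.* For $y$ on the left, $\mathrm{Ext}^1(B,y)$ has constant dimension $m$. In particular both sides are empty for $m<0$. The universal extension
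$$0\to y\to z\to B\otimes\mathrm{Ext}^1(B,y)\to0$$
has $z\in X$.

Conversely, let $z\in X$ and let $U$ have rank $m$. A map $z\to B\otimes U$ is the same as a map $\mathcal E\to U$. Since $B$ is simple in $\mathcal W$, the first is surjective exactly when the second is surjective on $H^0$. Its kernel $y$ then lies in $\mathcal W$ and has $\mathrm{RHom}(B,y)=U[-1]$.

These constructions work in families and are mutually inverse, so they identify the classical schemes. The Euler form gives the dimension $\dim X+m(N-m)$, which is the virtual dimension. The derived Grassmannian is a derived zero locus of a section of a vector bundle on a smooth variety. Having the expected dimension, it is classical.

*(ii) We have $Y^{\theta_-}_{v_0-(N+m)\beta}\cong\mathrm{Gr}_{X'}(\mathcal E';m)$.* This is the dual of (i).

*(iii) There is an isomorphism $X\cong X'$ under which $\mathcal E'\cong\mathcal E^\vee[1]$.* Define $z'$ as the fibre of the coevaluation $z\to\mathcal E\otimes B$. At each point, $z\to\mathrm{Hom}(z,B)^\vee\otimes B$ is surjective, again because $B$ is simple. So $z'$ is concentrated in degree zero. It is an extension of the kernel of this surjection by $\mathrm{Ext}^1(z,B)^\vee\otimes B$, and hence is a family of objects of $\mathcal W$.

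The defining triangle gives $\mathrm{RHom}(z',B)=0$ and $\mathrm{RHom}(B,z')=\mathcal E[-1]$. The dual construction $z'\mapsto\mathrm{cone}(\mathrm{RHom}(B,z')\otimes B\to z')$ is the inverse. This proves (iii).

All these constructions are $G$-equivariant. They commute with $\pi$, because the maps $y\to z$ and $z'\to z$ are the identity at $\infty$, and $\pi$ records the action of cycles through $\infty$. Derived Grassmannians commute with base change. Now apply (2) over $X_T$, to $\mathcal E$ if $\theta=\theta_+$ and to $\mathcal E'$ if $\theta=\theta_-$, and put $j=|N|-i$. ∎

For every $h\in\mathbb Z^r$, fix a chamber $\kappa(h)$ whose closure contains $-h$. Define
$$Y_u^\circ=Y_u^{\kappa(\nu(u))}.$$

**Proposition 4.** *There are integers $m^\theta(h,d)\ge0$, independent of $c,w,T,D$, with $m^\theta(h,0)=1$, such that*
$$D(Y^\theta_{v,T})=\big\langle\, m^\theta(\nu(u),d)\text{ copies of }D(Y^\circ_{u,T})\,\big\rangle_{u+d=v}.$$
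*The embeddings for $\mathrm{Perf}$ and for $D^b_{\rm coh}$ are given by the same functors.*

*Proof.* For each pair $(\theta,h)$ with $\theta\ne\kappa(h)$, fix a wall of $\theta$ whose hyperplane $\beta^\perp$ separates $\theta$ from $\kappa(h)$. Then $(\theta\cdot\beta)(h\cdot\beta)\ge0$.

Apply Proposition 3 to the wall chosen for $(\theta,\nu(v))$, and repeat on each component. Each step either decreases $v$, or keeps $v$ and decreases the number of hyperplanes separating the chamber from $\kappa(\nu(v))$. So the process ends, with components $D(Y^\circ_{u,T})$. Exactly one of them has $u=v$.

The chosen wall, the binomial coefficients and the vectors $\nu(v-j\beta)$ depend only on $(\theta,\nu(v))$. A branch ending at $u\in\mathbb N^r$ visits only vectors $\ge u$. So the multiplicity of $Y_u^\circ$, counted even when this space is empty, depends only on $\theta$, $\nu(v)$ and $d=v-u$. Finally, $\nu(v)$ is determined by $\nu(u)$ and $d$. ∎

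## 5. Proofs of Theorems C and D

Write $m^+$ for the multiplicities in the positive chamber. We compute them using a potential that kills every component except those with $u=0$. Combining wall-crossing with Koszul duality is an idea of [T].

**The potential.** The trace pairing identifies $S^\vee$ with $\mathrm{Hom}_Q(I_w,I_c)$. Indeed, both are $\bigoplus_p\mathrm{Hom}(W_j,C_i)$, summed over paths $p$ from $i$ to $j$.

Quotients of injectives are injective. So, by Krull–Schmidt, a map $I_w\to I_c$ is determined up to $\mathrm{Aut}(I_w)\times\mathrm{Aut}(I_c)$ by the isomorphism class of its kernel. By Gabriel's theorem there are finitely many orbits, and hence an open one. Fix a general $\varphi\in S^\vee$ and put $M=\ker\varphi$.

The variety $\mathrm{Gr}_v(I_w)$ is a tower of Grassmann bundles, of dimension $w\cdot v-\langle v,v\rangle$ if nonempty. It carries the vector bundle
$$\mathcal F=\mathrm{Hom}_Q(V,I_c)=\bigoplus_i\mathrm{Hom}(V_i,C_i).$$
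The map $\varphi$ gives a section of $\mathcal F$ with zero scheme $\mathrm{Gr}_v(M)$. As $\varphi$ varies these sections generate $\mathcal F$, because $I_c$ is injective. By Bertini, our section is transverse to the zero section. In particular,
$$\mathrm{Gr}_v(M)\ne\emptyset\ \Longrightarrow\ g\cdot v-\langle v,v\rangle=\dim\mathrm{Gr}_v(M)\ge0.\tag{7}$$
Moreover, $Y_v^+$ is the total space of $\mathcal F^\vee$, and $\varphi\circ\pi$ is the fibrewise linear function defined by this section.

**Lemma 5.** *If $u\ne0$, then $\varphi\circ\pi$ has no critical point on $Y_u^{\kappa(g)}$.*

*Proof.* Let $y=(V,\alpha,\gamma)$ be critical. Differentiating in $\alpha$ gives $\varphi\tilde\gamma=0$. So $U=\mathrm{im}\,\tilde\gamma$ is contained in $M$.

The group $\mathrm{Aut}(I_w)\times\mathrm{Aut}(I_c)$ acts on $\varphi$, on $\tilde\gamma$, and on $\alpha\in\mathrm{Hom}_Q(V,I_c)^\vee$. It preserves the number $\varphi(\pi(y))$. Since $y$ is critical, $\pi(y)$ is annihilated by the tangent space to the orbit of $\varphi$. This tangent space is all of $S^\vee$, so $\tilde\gamma\tilde\alpha=0$.

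Therefore $U$ is a quotient of $y$ vanishing at $\infty$. Since $-g$ lies in the closure of $\kappa(g)$, stability gives $g\cdot\dim U\le0$. On the other hand, (7) gives $g\cdot\dim U\ge\langle\dim U,\dim U\rangle$. The Euler form of $Q$ is positive definite, so $U=0$. Thus $\gamma=0$.

Transposing all maps exchanges $Q$ with $Q^{\rm op}$, $w$ with $c$, $\theta$ with $-\theta$, and $\gamma$ with $\alpha$. It preserves the potential, and the transpose of $\varphi$ is again general. So the same argument gives $\alpha=0$.

Now $V$ is both a subrepresentation and a quotient of the stable object $y$. Hence $V=0$. ∎

**Singularity categories.** Let $\mathbb G_m\subset G$ act by dilating $\alpha$. Take $T=[\varphi^{-1}(0)/\mathbb G_m]$, where $\varphi^{-1}(0)\subset S$ is the derived zero fibre. Put
$$\mathrm{Sg}(Y)=D^b_{\rm coh}(Y_T)/\mathrm{Perf}(Y_T).$$
The decompositions of Proposition 4 for $D^b_{\rm coh}$ and $\mathrm{Perf}$ are compatible. So the inclusions, the projections and their adjunctions descend to the quotient, and Proposition 4 holds for $\mathrm{Sg}$.

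For $u\ne0$, Lemma 5 shows that $Y^{\kappa(g)}_{u,T}$ is smooth. Hence $\mathrm{Sg}(Y_u^{\kappa(g)})=0$. By Proposition 4, $\mathrm{Sg}(Y_u^\circ)$ is one of its components, so
$$\mathrm{Sg}(Y_u^\circ)=0\qquad(u\ne0).$$

Isik's theorem [I] concerns a regular section of a vector bundle $\mathcal F$ on a smooth variety. It identifies the bounded derived category of the zero scheme with the $\mathbb G_m$-equivariant singularity category of the zero fibre of the associated function on $\mathcal F^\vee$. (His proof uses the derived zero fibre. For $\mathcal F=0$ it is Koszul duality for an exterior algebra on one generator.) Thus
$$\mathrm{Sg}(Y_v^+)\cong D^b(\mathrm{Gr}_v(M)),\qquad \mathrm{Sg}(Y_0^\circ)\cong D^b(\mathrm{pt}).$$
We conclude that
$$D^b(\mathrm{Gr}_v(M))=\big\langle\, m^+(g,v)\text{ copies of }D^b(\mathrm{pt})\,\big\rangle.\tag{8}$$

*Proof of Theorem C.* Given $h\in\mathbb Z^r$, apply (8) with $w=h_+$ and $c=h_-$. The length of a full exceptional collection on a smooth projective variety is its Euler characteristic. So $m^+(h,d)=\chi(\mathrm{Gr}_d(M_h))$. Since $m^+$ does not depend on the framing, Proposition 4 gives the theorem. ∎

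*Proof of Theorem D.* Choose an injective resolution $0\to M\to I_w\xrightarrow{\varphi}I_c\to0$. The normal space to the orbit of $\varphi$ is the cokernel of
$$\mathrm{End}(I_w)\oplus\mathrm{End}(I_c)\to\mathrm{Hom}(I_w,I_c),$$
which is $\mathrm{Ext}^1(M,M)=0$. So the orbit is open, and a general map has kernel isomorphic to $M$. Now apply (8). ∎

## 6. Examples of actions, and the need for dominance

Let $Q$ be any quiver as in Theorem B. Define $Y_v^+$ as before. It is a vector bundle over $\mathrm{Gr}_v(I_w)$, and is empty or smooth of dimension $(w+c)\cdot v-\langle v,v\rangle$.

**Proposition 6.** *The categories $K(v)=D^b(Y_v^+)$ carry a $Q$-action with $g=w-c$. If $w_i\ge\dim(P_c)_i$ for all $i$, then all its highest weights are dominant.*

*Proof.* Put
$$A_i=C_i\oplus\bigoplus_{h\to i}V_h,\qquad B_i=W_i\oplus\bigoplus_{i\to j}V_j,\qquad k_i=v_i-\mathrm{rk}A_i,\qquad l_i=\mathrm{rk}B_i-v_i.$$
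Then $\nu_i=k_i+l_i$. The map $\tilde\gamma$ is injective exactly when every $V_i\to B_i$ is injective. Replacing $V_i$ by $B_i$ identifies $Y_v^+$ with the Grassmannian of rank $l_i$ quotients of $[A_i\to B_i]$ over $Y^+_{v+l_i\delta_i}$. The dimensions differ by the expected amount $k_il_i$, so the derived Grassmannian is classical.

The pairs $V\subset V'$ of framed subrepresentations of $I_w$ with $\dim V'/V=\delta_i$ form a $\mathbb P^{l_i-1}$-bundle over $Y_v^+$. The kernel $(V'/V)^s$ on this correspondence defines functors $F_{i,s}$ and $E_{i,s}$ in the two directions. Let $\Psi_i$ be tensoring with $\det A_i\otimes\det V_i^{-1}[1-k_i]$. Define $f_{i,a}$ and $e_{i,a}$ as in Lemma 1.

*(R1) and (R2).* Relation (a) is the projection formula, and (b) is Grothendieck duality [JZ, §2.1]. For $\nu_i\ge1$ and $l_i\ge1$, relations (c) and (d) are the first main theorem of [JZ], in the range $-r\le s<0$ of their notation, after substituting their formula for the left adjoint. For $l_i=0$ they are the generalized projective bundle formula recalled in [H1, §2.4]. Now use Lemma 1.

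*(R3).* Compute $f_{i,b}f_{i,a}$ by pushing forward along the $\mathbb P^1$ of middle terms in $V\subset V'\subset V''$. For $a=b$ the result is zero. For $a<b$, both orders of composition give, up to a shift, the kernel
$$\mathrm{Sym}^{b-a-1}(V''/V)\otimes\det(V''/V)^{a-k_i}.$$
Take right adjoints.

*(R4).* For $i\ne j$, the correspondences for $E_iF_j$ and $F_jE_i$ are identified by taking intersections and sums inside $I_w$. This identification respects the line bundles. If $u$ is the dimension vector of the intersection, both have expected and actual dimension
$$\dim Y^+_u+l_i(u)+l_j(u)-2.$$
So both fibre products are Tor-independent, and $E_{i,t}F_{j,s}\cong F_{j,s}E_{i,t}$. Moreover
$$\Psi_i^{-1}F_{j,s}\simeq F_{j,s-\epsilon_{ji}}\Psi_i^{-1},\qquad k_j(v-\delta_i)=k_j(v)+\epsilon_{ij}.$$
Together these give (R4).

*(R5).* If $i<j$ and $\epsilon_{ij}=0$, then $F_i$ and $F_j$ commute. If $i\to j$, the correspondence for $F_jF_i$ is the divisor in that for $F_iF_j$ where the arrow between the two quotient lines vanishes. This gives a triangle
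$$F_{i,t+1}F_{j,s-1}\to F_{i,t}F_{j,s}\to F_{j,s}F_{i,t}.$$
In both cases the image of $f_{j,b}f_{i,a}$ lies in the triangulated subcategory generated by the images of $f_{i,a}$ and $f_{i,a+\epsilon_{ij}}$. Adjunction gives (R5).

*Dominance.* Suppose $H(v)\ne0$. If $\nu_i>0$, Lemma 2 embeds $H(v)$ in $K(v+\nu_i\delta_i)$, which forces $l_i\ge\nu_i$. If $\nu_i\le0$, this inequality is automatic. So $k_i\le0$ for all $i$, that is, $v_i\le c_i+\sum_{h\to i}v_h$.

Induction on $i$ gives $v_i\le\mathrm{rk}A_i\le\dim(P_c)_i$. Hence $\nu_i(v)\ge w_i-\dim(P_c)_i\ge0$. ∎

**Dominance cannot be dropped from Theorem B.** Take $Q=(1\to2)$, $c=(1,0)$ and $w=(0,2)$. Then $H(0)=D^b(\mathrm{pt})$ has the non-dominant weight $\nu(0)=(-1,2)$.

Both $Y^+_{(1,1)}$ and $Y^+_{(1,2)}$ are the total space of $\mathcal O_{\mathbb P^1}(-1)$, whose Grothendieck group has rank $2$. Since $\nu(1,1)=(0,1)$ and $Y^+_{(1,0)}=\emptyset$, we have $H(1,1)=K(1,1)$. The formula of Theorem B would put one copy of $H(0)$ and one copy of $H(1,1)$ in $K(1,2)$. Its Grothendieck group would then have rank at least $3$, which is false.
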